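# A character-free proof of the Lewis–Morales factorization formula for GLₙ(𝔽_q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis and Morales counted the factorizations of a regular elliptic element of $\mathrm{GL}_n(\mathbb F_q)$ by the fixed space dimensions of the factors. Their proof uses the character theory of $\mathrm{GL}_n(\mathbb F_q)$ and $q$-series transformations. We give a short, self-contained proof that uses only linear algebra and counting. It shows that each coefficient in their formula is the probability that random subspaces avoiding a common vector have zero intersection.

## 1. Introduction

Let $V=\mathbb F_q^n$ with $n\ge1$, and let $G=\mathrm{GL}(V)$. An element $c\in G$ is *regular elliptic* if its characteristic polynomial is irreducible. Equivalently, its only invariant subspaces are $0$ and $V$. Fix such a $c$, and let $a_{r_1,\dots,r_k}$ be the number of factorizations $c=u_1\cdots u_k$ in $G$ with $\dim\ker(u_i-1)=r_i$ for all $i$.

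Write $[m]!=\prod_{i=1}^m\frac{q^i-1}{q-1}$, and write $\binom md_q$ for the number of $d$-dimensional subspaces of $\mathbb F_q^m$. Put

$$
B_p(x)=\frac{(x;q^{-1})_p}{(q;q)_p}=\frac{(x-1)(x-q)\cdots(x-q^{p-1})}{|\mathrm{GL}_p(\mathbb F_q)|}.
$$

Since $B_p$ has degree $p$, there are unique numbers $b_{\mathbf p}$ such that

$$
\frac1{|G|^{k-1}}\sum_{\mathbf r}a_{\mathbf r}\,x_1^{r_1}\cdots x_k^{r_k}
=\sum_{0\le p_1,\dots,p_k\le n}b_{\mathbf p}\,B_{p_1}(x_1)\cdots B_{p_k}(x_k).
$$

Set $M^m_\varnothing(q)=0$ and, for $k\ge1$,

$$
M^m_{p_1,\dots,p_k}(q)=\sum_{d=0}^{\min p_i}(-1)^dq^{\binom{d+1}2-kd}\binom md_q\prod_{i=1}^k\binom{m-d}{p_i-d}_q .
$$

**Theorem 1** (Lewis–Morales [LM, Theorems 1.4 and 1.2]). *Let $c\ne1$ be regular elliptic.*

*(a) If $\widetilde{\mathbf p}$ is obtained from $\mathbf p$ by deleting all entries equal to $n$, then*

$$
b_{\mathbf p}=M^{n-1}_{\widetilde{\mathbf p}}(q)\Big/\prod_{p\in\widetilde{\mathbf p}}\binom{n-1}p_q .
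$$

*(b) For $k=2$ we have $b_{n,0}=b_{0,n}=1$, and*

$$
b_{s,t}=q^{st-s-t}\,\frac{[n-s-1]!\,[n-t-1]!}{[n-1]!\,[n-s-t]!}\cdot\frac{q^n-q^s-q^t+1}{q-1}
$$

*when $s,t<n$ and $s+t\le n$. All other $b_{s,t}$ are zero.*

The condition $c\neq1$ is automatic for $n\ge2$ and is implicit in [LM]. For $n=1$ and $c=1$, our proof shows that the only change is $b_{1,\dots,1}=q-1$.

### Previous work

Theorem 1 is a $q$-analogue of Jackson's formula for a long cycle in the symmetric group [J]. Bernardi and Morales proved Jackson's formula combinatorially [BM1, BM2].

Two cases of Theorem 1 came earlier, both proved with characters. Lewis, Reiner and Stanton [LRS] treated reflection factorizations of Singer cycles. Huang, Lewis and Reiner [HLR] treated the genus-zero case $\sum(n-r_i)=n$.

The only earlier proof of Theorem 1 that I know is the original one. It uses:

- Frobenius's character formula;
- the irreducible characters of $G$ and their degrees, due to Steinberg and Green;
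- the character evaluations [LRS, Proposition 4.7] and [HLR, Proposition 4.10];
- a $q$-series calculation that changes basis;
- for part (b), the genus-zero theorem and a ${}_2\phi_1$-to-${}_3\phi_2$ transformation.

Later work on related counts by Gordon [G] and by Lewis and Vinroot [LV] also uses characters. Combinatorial proofs were requested in [LM, §6.1] and, for genus zero, in [HLR, Question 4.12]. The lack of a combinatorial interpretation of $M^m_{\mathbf p}(q)$ is noted in [LM, §6.1] and again in [B+].

### What is new

We prove both parts of Theorem 1 without any of the tools listed above. The proof goes through the following statement.

For a subspace $U$, let $G_U$ be the group of elements of $G$ that fix $U$ pointwise. A *random factor of type $p$* is obtained by choosing a $p$-dimensional subspace $U$ uniformly, and then an element of $G_U$ uniformly.

For $p_1,\dots,p_k<n$, a *random avoiding tuple* $(e,A_1,\dots,A_k)$ is obtained by choosing a nonzero vector $e$ uniformly. The $A_i$ are then chosen independently, with $A_i$ uniform among the $p_i$-dimensional subspaces not containing $e$. All possible tuples are equally likely.

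**Theorem 2.** *Let $k\ge1$ and $0\le p_1,\dots,p_k<n$. Let $u_1,\dots,u_k$ be independent random factors of these types, and let $(e,A_1,\dots,A_k)$ be a random avoiding tuple of these dimensions. Then*

$$
|G|\cdot\mathbb P(u_1\cdots u_k=c)=\mathbb P(A_1\cap\dots\cap A_k=0).
$$

Section 2 proves Theorem 2. Section 3 checks that its two sides are the two sides of Theorem 1(a). This also interprets $M$: the number $q^{p_1+\dots+p_k}M^{n-1}_{\mathbf p}(q)$ counts the tuples of subspaces of dimensions $p_i$ that avoid a fixed nonzero vector and have zero intersection.

The proof uses averaging and subtraction, so it is not a bijection. Its new steps are Lemmas 3 and 5. Lemma 4 is a form of an extension count of Ram [R, Lemma 2.7], which we reprove. Our reading of the change of basis in Section 3 is dual to the one in [LM, §6.1].

## 2. Proof of Theorem 2

We repeatedly use the fact that $G_U$ acts transitively on $V\setminus U$.

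For $g\in G$ and a subspace $W$, let

$$
N_W(g)=\{v: g^iv\in W\text{ for all }i\ge0\}.
$$

This is the largest $g$-invariant subspace of $W$. Define

$$
S_W=\{g\in G:N_W(g)=0\},\qquad
\rho_W(g)=\frac{\mathbf 1(g\in S_W)}{|V\setminus W|}\quad(W\ne V).
$$

Let $K$ be the conjugacy class of $c$. We will show that $\rho_U(g)$ is the probability that a uniform element of $G_Ug$ lies in $K$. We will then show that, on average, each further factor intersects $U$ with one more subspace.

**Lemma 3.** *Let $U,W$ be proper subspaces and put $X=U\cap W$. Fix $g\in G$, and let $u$ be uniform in $G_U$. If $g\notin S_X$, then $\mathbb P(ug\in S_W)=0$. If $g\in S_X$, then*

$$
\mathbb P(ug\in S_W)=\frac{\#\{z\in V\setminus W: z^+\notin U\}}{|V\setminus U|},
$$

*where, for $z\neq0$, we write $z^+$ for the first of $gz,g^2z,\dots$ that lies outside $X$.*

*Proof.* A $g$-invariant subspace of $X$ is also $ug$-invariant, which gives the first claim.

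Now let $g\in S_X$. Then $z^+$ exists for every $z\ne0$. The map $z\mapsto z^+$ permutes $V\setminus X$, since there it is obtained by deleting the elements of $X$ from the cycles of $g$. Define

$$
R=\#\{z\in W\setminus X: uz^+=z\}.
$$

We claim that

$$
\mathbb E R=\mathbb P(ug\notin S_W). \tag{1}
$$

The idea is the one behind the fact that a random element of a transitive permutation group has one fixed point on average.

Put $h=ug$. If $z^+=g^mz$ with $m\geq1$ minimal, then, since $u$ fixes $X$ pointwise,

$$
h^iz=g^iz\in X\quad(0<i<m),\qquad h^mz=uz^+\notin X. \tag{2}
$$

So every $z$ counted by $R$ has its whole $h$-orbit in $W$, and lies in $N_W(h)\setminus X$. In particular, $R=0$ when $h\in S_W$.

Now condition on $N_W(h)=N$, where $N\ne0$ is a value that occurs. The set $N\setminus X=N\setminus U$ is nonempty, since $N\subseteq X$ would give $gN=u^{-1}hN=N$, contrary to $g\in S_X$.

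Let $\Gamma$ be the group of elements of $G_U$ that preserve $N$ and act trivially on $V/N$. It has two properties.

- *It is transitive on $N\setminus U$.* Choose a complement $C$ of $N$ in $V$ that contains a complement of $N\cap U$ in $U$. Any automorphism of $N$ fixing $N\cap U$ pointwise, extended by the identity on $C$, lies in $\Gamma$.
- *For $\gamma\in\Gamma$, the map $u\mapsto\gamma u$ preserves the event $N_W(h)=N$.* Indeed, $\gamma h$ and $h$ both preserve $N$ and agree on $V/N$. So they have the same invariant subspaces containing $N$.

For each $z\in N\setminus X$, the vector $uz^+$ lies in $N\setminus X$ by (2). By the two properties it is uniform there, so it equals $z$ with conditional probability $1/|N\setminus X|$. Hence the conditional expectation of $R$ is $1$, and (1) follows.

We now compute $\mathbb ER$ without conditioning. A vector $z\in W\setminus X$ lies outside $U$. So $\mathbb P(uz^+=z)$ is $1/|V\setminus U|$ if $z^+\notin U$, and is $0$ otherwise. Thus

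$$
\mathbb P(ug\notin S_W)=\frac{\#\{z\in W\setminus X:z^+\notin U\}}{|V\setminus U|}.
$$

Since $z\mapsto z^+$ permutes $V\setminus X$, exactly $|V\setminus U|$ vectors $z\in V\setminus X$ have $z^+\notin U$. Taking complements finishes the proof. ∎

**Lemma 4.** *Let $U\ne V$, fix $g\in G$, and let $u$ be uniform in $G_U$. Then $\mathbb P(ug\in K)=\rho_U(g)$.*

*Proof.* If $g\notin S_U$, then $ug$ has a nonzero invariant subspace inside $U$, and both sides vanish. So assume $g\in S_U$.

First let $U$ be a hyperplane. Choose $z\ne0$ satisfying the $n-1$ linear conditions $gz,\dots,g^{n-1}z\in U$. The invariant subspace generated by $gz$ has a basis $gz,\dots,g^dz$ for some $d\geq1$. It is not contained in $U$, so $d=n$. Hence $z,gz,\dots,g^{n-1}z$ is a basis of $V$, its last $n-1$ vectors span $U$, and $g^nz\notin U$.

In this basis, $ug$ is a companion matrix whose last column $ug^nz$ is uniform on $V\setminus U$. Its characteristic polynomial is therefore uniform among the $|V\setminus U|$ monic polynomials of degree $n$ with nonzero constant term. The class $K$ consists of all matrices with the same irreducible characteristic polynomial as $c$. So $\mathbb P(ug\in K)=1/|V\setminus U|$.

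For general $U$, choose a hyperplane $H\supseteq U$. Let $\gamma$ be uniform in $G_H\le G_U$ and independent of $u$. Then $\gamma u$ is uniform in $G_U$, so the hyperplane case gives

$$
\mathbb P(ug\in K)=\mathbb P(\gamma ug\in K)=\frac{\mathbb P(ug\in S_H)}{|V\setminus H|}=\frac1{|V\setminus U|}.
$$

The last step is Lemma 3 with $W=H$. There $X=U$, so the condition $z^+\notin U$ always holds. ∎

Taking $U=0$ gives

$$
|K|=|G|/(q^n-1). \tag{3}
$$

Next let $U,W$ be independent uniform subspaces of given dimensions less than $n$. Let $(e,U',W')$ be a random avoiding tuple of the same dimensions. The law of $(U',W')$ is that of $(U,W)$, reweighted by the number $|V\setminus(U\cup W)|$ of choices for $e$. By independence, this number has mean $|V\setminus U|\,|V\setminus W|/(q^n-1)$. So, for every function $f$,

$$
\mathbb E f(U',W')=\frac{q^n-1}{|V\setminus U|\,|V\setminus W|}\;\mathbb E\Big[\,|V\setminus(U\cup W)|\,f(U,W)\Big]. \tag{4}
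$$

**Lemma 5.** *In this setting, let $u$ be uniform in $G_U$ given $(U,W)$. Then, for every $g\in G$,*

$$
\mathbb E\,\rho_W(ug)=\mathbb E\,\rho_{U'\cap W'}(g).
$$

*Proof.* Put $X=U\cap W$. By Lemma 3,

$$
\mathbb E\,\rho_W(ug)=\frac1{|V\setminus U|\,|V\setminus W|}\sum_{z\ne0}\mathbb P(g\in S_X,\ z\notin W,\ z^+\notin U). \tag{5}
$$

Fix $z\ne0$. We show that the condition $z\notin W$ may be replaced by $z^+\notin W$ without changing the probability.

For a subspace $Y$, let $\tau_Y=\min\{i\ge1:g^iz\notin Y\}$, with $\min\varnothing=\infty$. When $g\in S_X$, the number $m=\min(\tau_U,\tau_W)$ is finite and $z^+=g^mz$. In that case

$$
z^+\notin U\iff\tau_U\le\tau_W,\qquad z^+\notin U\cup W\iff\tau_U=\tau_W .
$$

Also, $\tau_{gW}=1$ if $z\notin W$, and $\tau_{gW}=\tau_W+1$ if $z\in W$. Checking these two cases gives, when $g\in S_X$,

$$
\mathbf 1(z\notin W,\ z^+\notin U)=\mathbf 1(\tau_U\le\tau_W)-\mathbf 1(\tau_U<\tau_{gW}).
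$$

The pair $(U,gW)$ has the same law as $(U,W)$. Moreover, $g\in S_{U\cap W}$ if and only if $g\in S_{U\cap gW}$, because $W$ and $gW$ contain the same $g$-invariant subspaces. Therefore

$$
\begin{aligned}
\mathbb P(g\in S_X,\ z\notin W,\ z^+\notin U)
&=\mathbb P(g\in S_X,\ \tau_U\le\tau_W)-\mathbb P(g\in S_X,\ \tau_U<\tau_W)\\
&=\mathbb P(g\in S_X,\ z^+\notin U\cup W).
\end{aligned}
$$

Now condition on $X$, with $g\in S_X$. Then $z^+$ is a fixed vector outside $X$, and the law of $(U,W)$ is invariant under $G_X$. So we may replace $z^+$ by an independent uniform vector of $V\setminus X$. The last probability thus equals

$$
\mathbb E\left[\mathbf 1(g\in S_X)\,\frac{|V\setminus(U\cup W)|}{|V\setminus X|}\right]
=\mathbb E\Big[\,|V\setminus(U\cup W)|\,\rho_X(g)\Big].
$$

This does not depend on $z$. Substituting it into (5) and applying (4) proves the lemma. ∎

*Proof of Theorem 2.* Take the avoiding tuple to be independent of the $u_i$. We prove by induction on $k$ that

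$$
\mathbb P(u_1\cdots u_k\,g\in K)=\mathbb E\,\rho_{A_1\cap\dots\cap A_k}(g)\qquad\text{for all }g\in G. \tag{6}
$$

For $k=1$ this follows from Lemma 4, since $A_1$ by itself is a uniform subspace of dimension $p_1$.

For $k>1$, put $A=A_1\cap\dots\cap A_{k-1}$. The induction hypothesis, applied to $u_kg$, shows that the left side of (6) is $\mathbb E\,\rho_A(u_kg)$. Condition on $\dim A$. The group $G$ is transitive on pairs $(e,A)$ with $e\notin A$ and this dimension, so $(e,A)$ is uniform among them. Thus $A$ is a uniform subspace, and $(e,A_k,A)$ is a random avoiding tuple. Lemma 5 gives $\mathbb E\,\rho_A(u_kg)=\mathbb E\,\rho_{A_k\cap A}(g)$. Averaging over $\dim A$ proves (6).

Now take $g=1$. The law of $u_1\cdots u_k$ is invariant under conjugation, and $\rho_Y(1)=\mathbf 1(Y=0)/(q^n-1)$. So (6) becomes

$$
|K|\cdot\mathbb P(u_1\cdots u_k=c)=\frac{\mathbb P(A_1\cap\dots\cap A_k=0)}{q^n-1},
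$$

and (3) completes the proof. ∎

## 3. Proof of Theorem 1

We need two elementary counts. First, for any subspace $Y$,

$$
x^{\dim Y}=\sum_{D\subseteq Y}\ \prod_{i=0}^{\dim D-1}(x-q^i), \tag{7}
$$

where $D$ runs over the subspaces of $Y$. For $x=q^m$, this counts $m$-tuples of vectors of $Y$ according to their span. Hence it holds as a polynomial identity.

Second, the number of $t$-dimensional subspaces of $V$ that meet a given $s$-dimensional subspace $U$ trivially is

$$
q^{st}\binom{n-s}t_q. \tag{8}
$$

Indeed, they are the graphs of linear maps into $U$ from the $t$-dimensional subspaces of a fixed complement of $U$.

**The coefficients as probabilities.** Let $\nu_p$ be the law of a random factor of type $p$. For $\dim U=p$, the orbit–stabilizer theorem gives $|G|=\binom np_q|\mathrm{GL}_p(\mathbb F_q)|\,|G_U|$. Therefore

$$
|G|\,\nu_p(g)=|\mathrm{GL}_p(\mathbb F_q)|\cdot\#\{U\subseteq\ker(g-1):\dim U=p\}. \tag{9}
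$$

So (7), with $Y=\ker(g-1)$, reads

$$
x^{\dim\ker(g-1)}=|G|\sum_{p=0}^n\nu_p(g)B_p(x).
$$

Multiply $k$ copies of this identity and sum over all factorizations of $c$. This gives

$$
b_{\mathbf p}=|G|\cdot\mathbb P(u_1\cdots u_k=c),
$$

where the $u_i$ are independent random factors of types $p_i$.

A factor of type $n$ is the identity. Hence $b_{n,\dots,n}=|G|\,\mathbf 1(c=1)$, and otherwise $b_{\mathbf p}=b_{\widetilde{\mathbf p}}$. It remains to treat the case in which all $p_i<n$. There Theorem 2 gives

$$
b_{\mathbf p}=\mathbb P(A_1\cap\dots\cap A_k=0). \tag{10}
$$

**Part (a).** By symmetry we may fix $e$ in (10). Setting $x=0$ in (7) gives

$$
\mathbf 1(Y=0)=\sum_{D\subseteq Y}(-1)^{\dim D}q^{\binom{\dim D}2}.
$$

By (8), there are $q^d\binom{n-1}d_q$ subspaces $D$ of dimension $d$ that avoid $e$. The stabilizer of $e$ permutes them transitively, and $A_i$ contains exactly $\binom{p_i}d_q$ of them. So for $d\le p_i$, each of them satisfies

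$$
\mathbb P(D\subseteq A_i)=\frac{\binom{p_i}d_q}{q^d\binom{n-1}d_q}
=q^{-d}\,\frac{\binom{n-1-d}{p_i-d}_q}{\binom{n-1}{p_i}_q}.
$$

Take $Y=A_1\cap\dots\cap A_k$ and use the independence of the $A_i$:

$$
b_{\mathbf p}=\sum_{d=0}^{\min p_i}(-1)^dq^{\binom d2+d-kd}\binom{n-1}d_q\prod_{i=1}^k\frac{\binom{n-1-d}{p_i-d}_q}{\binom{n-1}{p_i}_q}
=\frac{M^{n-1}_{\mathbf p}(q)}{\prod_i\binom{n-1}{p_i}_q}.
$$

**Part (b).** We have seen that $b_{n,n}=0$. For $t<n$, equation (10) with one factor gives $b_{n,t}=b_{t,n}=\mathbf 1(t=0)$.

Let $s,t<n$. If $s+t>n$, then (10) gives $b_{s,t}=0$. Otherwise apply (4) with $f(U,W)=\mathbf 1(U\cap W=0)$. When $U\cap W=0$, we have $|V\setminus(U\cup W)|=q^n-q^s-q^t+1$. So (8) and (10) give

$$
b_{s,t}=\frac{(q^n-1)(q^n-q^s-q^t+1)}{(q^n-q^s)(q^n-q^t)}\cdot q^{st}\,\frac{[n-s]!\,[n-t]!}{[n]!\,[n-s-t]!}.
$$

Cancelling the top factors of $[n]!$, $[n-s]!$ and $[n-t]!$ gives the stated formula. This completes the proof of Theorem 1. ∎

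## 4. The genus-zero formula

Equation (10) also gives a direct proof of the product formula of [HLR, Theorem 4.2]. Lewis and Morales recover it from Theorem 1 by a $q$-difference calculation.

**Corollary 6.** *If $c\neq1$, all $r_i<n$, and $\sum_i(n-r_i)=n$, then*

$$
a_{\mathbf r}=q^{\sum_i r_i(n-1-r_i)}(q^n-1)^{k-1}.
$$

*In particular, $c$ has $(q^n-1)^{n-1}$ factorizations into $n$ reflections.*

*Proof.* Since $c$ fixes no nonzero vector, the fixed space codimensions in any factorization of $c$ sum to at least $n$. So if factors of types $r_i$ have product $c$, their fixed spaces have dimensions exactly $r_i$. By (9),

$$
b_{\mathbf r}=|G|\,a_{\mathbf r}\prod_i\frac{|\mathrm{GL}_{r_i}(\mathbb F_q)|}{|G|}.
$$

Fix $e$. Choose $n$ linear forms independently and uniformly among those with value $1$ at $e$. Any given $m$ of them are linearly independent with probability $\pi_m=\prod_{j=1}^{m-1}(1-q^{j-n})$.

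Split the forms into groups of sizes $n-r_i$, and condition on each group being linearly independent. The common kernels of the groups are then distributed as the $A_i$. They have zero intersection exactly when all $n$ forms are linearly independent. So (10) gives $b_{\mathbf r}=\pi_n/\prod_i\pi_{n-r_i}$.

For $0\le r<n$ we have $|G|/|\mathrm{GL}_r(\mathbb F_q)|=q^{n^2-r^2}(1-q^{-n})\,\pi_{n-r}$. On comparing the two expressions for $b_{\mathbf r}$, all the factors $\pi_m$ cancel, leaving

$$
a_{\mathbf r}=q^{(k-1)n^2-\sum_i r_i^2}(1-q^{-n})^{k-1}.
$$

Since $\sum_i r_i=(k-1)n$, this is the stated formula. ∎
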